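\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{\textbf{A short proof of the irreducibility criterion\\
for the Lawrence-Krammer representation\\
of the BMW algebra of type $\mathbf{A_{n-1}}$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection*{The Problem and the Main Results}

In this paper we determine, by elementary linear algebra, the values of the parameters for which the Lawrence-Krammer representation is irreducible. We regard it as a representation of the BMW algebra $B(A_{n-1})$, with parameters $l$ and $m=\frac1r-r$, on a vector space $\V$ of dimension $N=\frac{n(n-1)}{2}$ over $F=\Q(l,r)$. The answer is the main theorem of Levaillant's thesis \cite{L1}, where it is assumed that $r^{2k}\neq1$ for $1\leq k\leq n$. Our contribution is a new proof. It only needs $m\neq0$, so we state the theorem in that generality.

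\begin{maintheo}
Let $n\geq3$, and let $l$ and $r$ be nonzero complex numbers with $r^2\neq1$. The Lawrence-Krammer representation of $B(A_{n-1})$ over $\Q(l,r)$ is reducible if and only if
\[
\begin{array}{ll}
l\in\{\,r,\ -r^3,\ r^{3-n},\ -r^{3-n},\ r^{3-2n}\,\}&\text{in the case }n\geq4,\\[3pt]
l\in\{\,-r^3,\ 1,\ -1,\ r^{-3}\,\}&\text{in the case }n=3.
\end{array}
\]
\end{maintheo}

Put $q=r^{-2}$ and $t=r^3/l$. In Section 2 we write down an explicit endomorphism $\Psi$ of $\V$. The Main Theorem follows at once from two facts about it, both valid under the hypotheses above. A subspace is called proper if it differs from $\V$.

\begin{theoA}
The kernel of $\Psi$ is a proper invariant subspace of $\V$, and it contains every proper invariant subspace.
\end{theoA}

\begin{theoB}
We have
\[
\det\Psi=q^{-N}\,(1-tq)^{\frac{n(n-3)}{2}}\,(1+t)^{\frac{(n-1)(n-2)}{2}}\,(1-t^2q^n)^{n-1}\,(1-tq^n).
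\]
\end{theoB}

The proof occupies Sections 2 to 4. Section 5, which is not needed for it, draws two further consequences: the dimension of the largest proper invariant subspace, and the determinant formula conjectured in \cite{L1}.

\subsection*{The Approach}

The basis vectors of $\V$ are indexed by the edges of the complete graph on $n$ nodes. To a vector we attach $n$ numbers, namely a weighted sum of its coordinates around each node. The conjugates of the elements $e_i$ act with rank one, and for suitably chosen conjugates the condition that they annihilate a vector involves just one coordinate and two of these sums. The matrix $\Psi$ of these conditions is therefore a scalar matrix plus a matrix that factors through $F^n$. This reduces $\det\Psi$ to a determinant of size $n$, and that determinant belongs to a diagonal matrix plus a matrix of rank one.

Reducibility and irreducibility come out of the same computation, for all $n\geq3$ at once. There is no induction on $n$, and no representation theory of Hecke algebras or of symmetric groups. The only outside result we use is that, for an $N\times n$ matrix $D$ and an $n\times N$ matrix $S$ with $N\geq n$,
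\begin{equation}\label{sylv}
\det(xI_N+DS)=x^{N-n}\det(xI_n+SD)
\end{equation}
as polynomials in $x$ (Sylvester's identity).

\subsection*{Some History and Recent Developments}

The representation goes back to Lawrence \cite{La}, and Bigelow \cite{Bi} and Krammer \cite{K1,K2} proved that it is faithful on the braid group. Zinno \cite{Z} recognized it as a representation of the algebra of Birman, Wenzl \cite{BW} and Murakami \cite{Mu}, and deduced that it is generically irreducible; see also \cite{CGW}.

Two routes to the Main Theorem were known. The first is that of Levaillant \cite{L1}, shortened by Levaillant and Wales \cite{LW}. A proper invariant subspace is shown to be a module for the Iwahori-Hecke algebra, the modules of small degree are searched for inside $\V$, the cases $n\leq6$ are treated separately, and an induction on $n$ based on James's degree bounds \cite{J} concludes. The second is that of Rui and Si \cite{RS}. Using Jucys-Murphy elements and orthogonal bases, they obtain a recursion for the Gram determinants of all cell modules of the BMW algebra, and they solve it for the cell module that corresponds to $\V$. In view of their work we claim no novelty for the value of the determinant, nor for dropping the condition on $r$. The invariant subspaces were later classified in \cite{L2}. Recently Hoang and Souli\'e \cite{HS} computed the invariant vectors for all parameters, which accounts for the factor $1-tq^n$ (their $t$ is our $-t$).

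We borrow two ideas. The first is that a proper invariant subspace lies in the common kernel of the conjugates of the $e_i$, so that reducibility is detected by a determinant. This is the starting point of \cite{L1}, and the particular conjugates behind our $\Psi$ appear in \cite{L2}. The second is the classical way of finding the spectrum of a line graph from an incidence matrix by means of \eqref{sylv}; see \cite{BH}. The line graph of the complete graph governs the undeformed version of our problem, for Brauer algebras \cite{HW} and for the infinitesimal Krammer representation \cite{Ma}. What seems to be new is that the deformed matrix still has the shape required by \eqref{sylv}.

\section{Background and Notations}

The algebra $B(A_{n-1})$ has generators $g_1,\dots,g_{n-1}$, subject to the braid relations and to $g_ke_k=l^{-1}e_k$ and $e_kg_{k\pm1}e_k=l\,e_k$, where $e_k=\frac lm(g_k^2+mg_k-1)$. The space $\V$ has a basis $w_{ij}$, $1\leq i<j\leq n$. The Lawrence-Krammer representation is defined in \cite[\S7]{L1} by the following formulas, in which $i<k$ and $j>k+1$:
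\begin{align*}
g_kw_{ik}&=w_{i,k+1},& g_kw_{i,k+1}&=w_{ik}-m\,w_{i,k+1}+ml^{-1}r^{i-k+1}\,w_{k,k+1},\\
g_kw_{kj}&=w_{k+1,j},& g_kw_{k+1,j}&=w_{kj}-m\,w_{k+1,j}+m\,r^{j-k-2}\,w_{k,k+1}.
\end{align*}
Moreover $g_kw_{k,k+1}=l^{-1}w_{k,k+1}$, and $g_k$ multiplies all the other basis vectors by $r$.

We rescale. Let $v_{ij}=r^{-i-j}w_{ij}$, and let $\sigma_k$ be the endomorphism by which $r^{-1}g_k$ acts. Since $m/r=q-1$ and $r/l=tq$, the formulas take Krammer's form:
\begin{equation}\label{rep}
\begin{aligned}
\sigma_kv_{ik}&=v_{i,k+1},&\ \sigma_kv_{i,k+1}&=q\,v_{ik}+(1-q)v_{i,k+1}+tq(q-1)v_{k,k+1},\\
\sigma_kv_{kj}&=v_{k+1,j},&\ \sigma_kv_{k+1,j}&=q\,v_{kj}+(1-q)v_{k+1,j}+q(q-1)v_{k,k+1}.
\end{aligned}
\end{equation}
Also $\sigma_kv_{k,k+1}=tq^2v_{k,k+1}$, and $\sigma_k$ fixes the other basis vectors. Each $\sigma_k$ is invertible, because its image contains every basis vector. A subspace of $\V$ is invariant exactly when it is stable under all the $\sigma_k$. Note that $t\neq0$ and $q\neq0,1$.

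Let $\mu_{ij}$ be the coordinate forms on $\V$, so that $v=\sum_{i<j}\mu_{ij}(v)v_{ij}$. Set
\[
\gamma=(1+t)(1-tq),
\]
and define linear forms $s_p$ and $\psi_{ij}$ by
\begin{align}
s_p&=t\sum_{i<p}\mu_{ip}+\sum_{j>p}\mu_{pj}&&(1\leq p\leq n),\label{defs}\\
\psi_{ij}&=\gamma\,\mu_{ij}+(1-q)\big(q^{i-j}s_i+t\,q^{j-i}s_j\big)&&(1\leq i<j\leq n).\label{defpsi}
\end{align}
The endomorphism $\Psi$ of the introduction is
\[
\Psi(v)=\sum_{i<j}\psi_{ij}(v)\,v_{ij}.
\]
For $i<j$ we also write $\mu_{ji}=\mu_{ij}$ and $\psi_{ji}=\psi_{ij}$.

\section{The Largest Proper Invariant Subspace}

In the three lemmas below, $k$ is fixed, and for a linear form $f$ on $\V$ we write $f'=f\circ\sigma_k$. Let $\beta$ be the Burau map on pairs,
\[
\beta(a,b)=\big(qb,\ a+(1-q)b\big).
\]
It preserves the sum $a+b$, it fixes the pairs with $a=qb$, and it satisfies $(\beta-1)(\beta+q)=0$. In terms of coordinates, the action of $\sigma_k$ reads
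\begin{align}
\mu_{ij}'&=\mu_{ij}&&\text{if }i,j\notin\{k,k+1\},\label{c1}\\
(\mu_{pk}',\mu_{p,k+1}')&=\beta(\mu_{pk},\mu_{p,k+1})&&\text{if }p\notin\{k,k+1\},\label{c2}\\
\mu_{k,k+1}'&=tq\,\mu_{k,k+1}+q(q-1)\,s_{k+1}.\label{c3}
\end{align}
For the last line, note that \eqref{rep} gives $\mu'_{k,k+1}=tq^2\mu_{k,k+1}+q(q-1)(s_{k+1}-t\mu_{k,k+1})$.

\begin{lemma}\label{Ls}
We have $s_p'=s_p$ for $p\notin\{k,k+1\}$, and
\[
s_k'=q^2s_{k+1},\qquad s_{k+1}'=q^{-1}s_k+(1-q)s_{k+1}-\psi_{k,k+1}.
\]
\end{lemma}

\begin{proof}
If $p\notin\{k,k+1\}$, then $\mu_{pk}$ and $\mu_{p,k+1}$ have the same coefficient in $s_p$. Their sum is unchanged by \eqref{c2}, and the other terms of $s_p$ are unchanged by \eqref{c1}.

Now write $\mu=\mu_{k,k+1}$. Adding the equalities \eqref{c2}, with weight $t$ for $p<k$ and weight $1$ for $p>k+1$, we get
\[
(s_k'-\mu',\ s_{k+1}'-t\mu')=\beta(s_k-\mu,\ s_{k+1}-t\mu).
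\]
With \eqref{c3}, this gives
\begin{align*}
s_k'&=\mu'+q(s_{k+1}-t\mu)=q^2s_{k+1},\\
s_{k+1}'&=t\mu'+s_k-\mu+(1-q)(s_{k+1}-t\mu)=s_k+(1-q)(1-tq)s_{k+1}-\gamma\mu.
\end{align*}
It remains to substitute $\gamma\mu=\psi_{k,k+1}-(1-q)(q^{-1}s_k+tq\,s_{k+1})$, which is \eqref{defpsi}.
\end{proof}

\begin{lemma}\label{Le}
Let $E_k=(\sigma_k-1)(\sigma_k+q)$. Then $E_kv=-q^2\,\psi_{k,k+1}(v)\,v_{k,k+1}$ for all $v\in\V$.
\end{lemma}

\begin{proof}
By \eqref{c1}, \eqref{c2} and the relation $(\beta-1)(\beta+q)=0$, the vector $E_kv$ is a multiple of $v_{k,k+1}$. As $s_k(v_{k,k+1})=1$, the coefficient is $s_k(E_kv)$. By Lemma \ref{Ls},
\begin{align*}
s_k\circ E_k&=s_k''+(q-1)s_k'-q\,s_k\\
&=q^2\big(s_{k+1}'-(1-q)s_{k+1}-q^{-1}s_k\big)=-q^2\psi_{k,k+1}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{Lpsi}
We have $\psi_{ij}'=\psi_{ij}$ for $i,j\notin\{k,k+1\}$, and $\psi_{k,k+1}'=tq^2\psi_{k,k+1}$. For each $p\notin\{k,k+1\}$ there is a scalar $c$ such that
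\[
\psi_{pk}'=q\,\psi_{p,k+1},\qquad \psi_{p,k+1}'=\psi_{pk}+(1-q)\psi_{p,k+1}+c\,\psi_{k,k+1}.
\]
\end{lemma}

\begin{proof}
The first equality follows from \eqref{c1} and Lemma \ref{Ls}. The second follows from Lemma \ref{Le}, since $E_k\sigma_k=\sigma_kE_k$ and $\sigma_kv_{k,k+1}=tq^2v_{k,k+1}$.

Let $p\notin\{k,k+1\}$. By \eqref{defpsi}, whether $p<k$ or $p>k+1$, the pair $(\psi_{pk},\psi_{p,k+1})$ is a linear combination of the three pairs
\[
(\mu_{pk},\ \mu_{p,k+1}),\qquad(q^{-k}s_p,\ q^{-k-1}s_p),\qquad(q^ks_k,\ q^{k+1}s_{k+1}).
\]
Composing with $\sigma_k$ transforms the first pair by $\beta$, by \eqref{c2}. It fixes the second pair, and so does $\beta$. By Lemma \ref{Ls}, it transforms the third pair by $\beta$, apart from an extra term $-q^{k+1}\psi_{k,k+1}$ in the second entry. The last two equalities follow.
\end{proof}

\begin{proof}[Proof of Theorem A]
The kernel of $\Psi$ is the common kernel of the $\psi_{ij}$. By Lemma \ref{Lpsi}, the span of these forms is stable under composition with every $\sigma_k$, so $\Ker\Psi$ is invariant. It is proper because $\psi_{12}(v_{13})=(1-q)/q\neq0$.

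Let $\U$ be a proper invariant subspace. It is also stable under the $\sigma_k^{-1}$. The left column of \eqref{rep} leads from $v_{12}$ to every $v_{1j}$, and from there to every $v_{ij}$. So if $\U$ contained one basis vector it would contain them all; hence it contains none. Since $E_k\,\U\subseteq\U$, Lemma \ref{Le} now shows that every $\psi_{k,k+1}$ vanishes on $\U$. Finally, if $i<k<n$ and $\psi_{ik}$ vanishes on $\U$, then so does $\psi_{i,k+1}=q^{-1}\psi_{ik}\circ\sigma_k$. Thus all the $\psi_{ij}$ vanish on $\U$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem B]
Define $S:\V\to F^n$ and $D:F^n\to\V$ by
\[
(Sv)_p=q^ps_p(v),\qquad Dy=(1-q)\sum_{i<j}\big(q^{-j}y_i+t\,q^{-i}y_j\big)v_{ij}.
\]
Then \eqref{defpsi} says that $\Psi=\gamma I_N+DS$. We compute the product in the other order, summing two geometric series:
\begin{align*}
(SDy)_p&=(1-q)\,q^p\Big[\,t\sum_{i<p}\big(q^{-p}y_i+tq^{-i}y_p\big)+\sum_{j>p}\big(q^{-j}y_p+tq^{-p}y_j\big)\Big]\\
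&=t(1-q)\sum_{j\neq p}y_j+\big(t^2q-t^2q^p+q^{p-n}-1\big)\,y_p.
\end{align*}
Put $\delta=1-t^2q^n$, and let $J$ be the $n\times n$ matrix whose entries all equal $1$. Since $\gamma=t(1-q)+1-t^2q$, we obtain
\begin{equation}\label{small}
\gamma I_n+SD=\delta\operatorname{diag}(q^{1-n},\dots,q^{-1},1)+t(1-q)\,J.
\end{equation}
By multilinearity in the columns, $\operatorname{diag}(d_1,\dots,d_n)+cJ$ has determinant $\prod_pd_p+c\sum_p\prod_{j\neq p}d_j$. Therefore
\[
\det(\gamma I_n+SD)=q^{-N}\delta^{n-1}\Big(\delta+t(1-q)\sum_{p=1}^nq^{n-p}\Big)=q^{-N}\delta^{n-1}(1+t)(1-tq^n).
\]
As $n\geq3$, we have $N-n=\frac{n(n-3)}2\geq0$. By \eqref{sylv}, $\det\Psi$ is the last expression multiplied by $\gamma^{n(n-3)/2}$, a factor which is $1$ when $n=3$. Since $\gamma=(1+t)(1-tq)$, this is the stated formula.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem A, the representation is reducible if and only if $\det\Psi=0$. In terms of $l$ and $r$, the four factors in Theorem B are
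\[
1-tq=1-\frac rl,\quad 1+t=1+\frac{r^3}l,\quad 1-t^2q^n=1-\frac{r^{6-2n}}{l^2},\quad 1-tq^n=1-\frac{r^{3-2n}}l.
\]
They vanish for $l=r$, $l=-r^3$, $l=\pm r^{3-n}$ and $l=r^{3-2n}$ respectively. When $n\geq4$, all four have a positive exponent. When $n=3$, the first is absent and the other three remain.
\end{proof}

\section{More Properties of the Representation}

We keep the hypotheses of the Main Theorem. The first corollary extends to every $r$ with $r^2\neq1$ the dimensions found in \cite{L1,L2}.

\begin{cor}
Suppose that the representation is reducible, and let $d$ be the dimension of its largest proper invariant subspace.
\begin{enumerate}
\item If $l\notin\{r,-r^3\}$, then $d=n-1$ when $l=\pm r^{3-n}$, and $d=1$ otherwise.
\item If $l=r\neq-r^3$, then $d=\frac{n(n-3)}2$.
\item If $l=-r^3$, then $d=\frac{(n-1)(n-2)}2$ when $\sum_{p=1}^nr^{4p}\neq0$, and $d=\frac{(n-1)(n-2)}2+1$ otherwise.
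\end{enumerate}
\end{cor}

\begin{proof}
In the first case $\gamma\neq0$, so $S$ maps $\Ker\Psi$ isomorphically onto the kernel of the matrix \eqref{small}, with inverse $-\gamma^{-1}D$. That matrix has rank $1$ if $\delta=0$, and rank at least $n-1$ otherwise.

In the other two cases $\gamma=0$ and $\Psi=DS$. Consider the system
\[
u_i+tu_j=0\qquad(1\leq i<j\leq n).
\]
It expresses that $(q^{-p}u_p)_p$ lies in $\Ker D$. It also expresses that the form $y\mapsto\sum_pq^{-p}u_py_p$ vanishes on the image of $S$. The equations with $i=1$ give $u_2=\dots=u_n$, and then $(1+t)u_2=0$. If $t\neq-1$, the only solution is zero. Then $D$ is injective and $S$ is surjective, so $\Psi$ has rank $n$. If $t=-1$, the solutions are the constant vectors. Then $\Ker D$ is a line and the image of $S$ is a hyperplane, which contains that line exactly when $\sum_pq^{-2p}=0$. The rank of $\Psi$ is $n-2$ if it does, and $n-1$ if it does not.
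\end{proof}

Next, let $X_{ij}=g_{j-1}\cdots g_{i+1}\,e_i\,g_{i+1}^{-1}\cdots g_{j-1}^{-1}$, and let $T$ be the endomorphism by which $\sum_{i<j}X_{ij}$ acts on $\V$. The following is Conjecture B of \cite{L1}, with its constant made explicit. The factor printed there as $l-r^3$ should read $l+r^3$, as Appendix A of \cite{L1} confirms.

\begin{cor}
We have
\[
\det T=\frac{(l-r)^{\frac{n(n-3)}2}\,(l+r^3)^{\frac{(n-1)(n-2)}2}\,(l^2-r^{6-2n})^{n-1}\,(l-r^{3-2n})}{(-ml)^N}.
\]
\end{cor}

\begin{proof}
The element $e_i$ acts as $\frac l{mq}E_i$. By Lemma \ref{Le} and \eqref{rep},
\[
X_{ij}v=-\frac{lq}m\,\chi_{ij}(v)\,v_{ij},\qquad\text{where }\chi_{ij}=\psi_{i,i+1}\circ\sigma_{i+1}^{-1}\circ\dots\circ\sigma_{j-1}^{-1}.
\]
Compose the equalities of Lemma \ref{Lpsi} with $\sigma_k^{-1}$. For $a<b<k$ we find $\psi_{ab}\circ\sigma_k^{-1}=\psi_{ab}$. For $a<k$ we find that $\psi_{ak}\circ\sigma_k^{-1}-\psi_{a,k+1}$ is a combination of $\psi_{ak}$ and $\psi_{k,k+1}$. By induction on $j$, it follows that $\chi_{ij}-\psi_{ij}$ is a combination of the $\psi_{ab}$ with $i\leq a<b\leq j$ and $(a,b)\neq(i,j)$. So, with the pairs ordered by increasing $j-i$, the matrix of $T$ is $-lq/m$ times the product of a unitriangular matrix and the matrix of $\Psi$. Hence $\det T=(-lq/m)^N\det\Psi$, and Theorem B gives the result.
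\end{proof}

\end{document}
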